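# The boundary of chaos for analytic interval mappings: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark and Trejo proved that an analytic interval mapping with even critical points, whose periods are exactly the powers of two, is a limit both of mappings with positive entropy and of mappings with finitely many periods. We give a simpler proof. Apart from classical results, it uses only the existence of a polynomial-like renormalization at one level. Both approximations are obtained by composing the mapping with polynomials of bounded degree.

## 1. Introduction

Let $I=[-1,1]$. For a continuous $f\colon I\to I$, write $\mathcal Per(f)$ for the set of least periods of its periodic orbits. The following conjecture from the 1980s describes the role of period doubling in the onset of chaos.

**Boundary of Chaos Conjecture.** *In each class $\mathcal C^k(I)$, $k=0,1,\dots,\infty,\omega$, a mapping whose periods are exactly the powers of two is a limit of mappings with positive topological entropy, and also a limit of mappings with finitely many periods.*

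For $k\le1$ local perturbations suffice; see [CT] for the history. Clark and Trejo [CT] settled the analytic case for critical points of even order. This note gives a simpler proof of their theorem.

### 1.1. Main results

Let $\underline b=(\ell_1,\dots,\ell_b)$ be a vector of positive even integers. We write $\mathcal A_{\underline b}(I)$ for the real-analytic mappings $f\colon I\to I$, with $f(\partial I)\subset\partial I$, whose critical points are $b$ interior points of orders $\ell_1,\dots,\ell_b$ from left to right. Such a mapping has finitely many parabolic cycles [dMvS, Theorem IV.B]. For an open set $\Omega\subset\mathbb C$, let $\mathcal B_\Omega$ be the space of bounded holomorphic functions on $\Omega$ that are continuous on $\overline\Omega$, with the supremum norm.

**Theorem A** (Clark–Trejo). *Suppose that $f\in\mathcal A_{\underline b}(I)$ and $\mathcal Per(f)=\{2^n:n\ge0\}$. Then $f$ lies on the boundary, in $\mathcal A_{\underline b}(I)$, of the mappings with positive entropy and of the mappings with finitely many periods. If $\Omega\supset I$ is open and $f\in\mathcal B_\Omega$, then both approximations can be made in $\mathcal A_{\underline b}(I)\cap\mathcal B_\Omega$.*

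We prove the following more precise statement.

**Theorem B.** *For $f$ as in Theorem A there are real polynomials $h_n^-$ and $h_n^+$ of bounded degree, fixing $-1$ and $1$ and converging to the identity, such that $h_n^-\circ f$ has finitely many periods and $h_n^+\circ f$ has positive entropy.*

Theorem B implies Theorem A. For large $n$ the polynomial $h_n^\pm$ is a diffeomorphism of $I$, so $h_n^\pm\circ f\in\mathcal A_{\underline b}(I)$. These mappings converge to $f$ in $\mathcal B_\Omega$ because $f(\Omega)$ is bounded. Finally, $f$ itself has zero entropy and infinitely many periods. We do not treat the further results of [CT], on smooth mappings and on the structure of the boundary.

Before [CT], the conjecture had been proved for stunted sawtooth mappings by Hu and Tresser [HT], and for analytic unimodal mappings through renormalization theory [Su, Ly]. Smania [Sm2] treated quadratic critical points with a common $\omega$-limit set.

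The proof in [CT] passes from stunted sawtooth mappings to polynomials, then to polynomial-like germs, and then to analytic mappings. Besides complex bounds, it relies on:

- the results of [HT] and [BvS] on stunted sawtooth mappings;
- the general theorems on rigidity and on absence of invariant line fields for real polynomials [KSS, CvST];
- the manifold structure of hybrid classes [Ly];
- the transversal non-singularity of renormalization [ALdM, Sm3];
- a case analysis of the bifurcations of parabolic orbits.

We keep the passage from polynomials to polynomial-like mappings to analytic mappings, but use none of the listed inputs. Complex bounds are needed only in qualitative form. Three observations make this possible.

1. For polynomials with doubling combinatorics, the real bounds are uniform and have a short proof. Uniformity by itself excludes real invariant line fields, and rigidity follows.
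2. We work only with approximations whose solenoidal critical points are periodic. These are defined by finitely many equations. An area estimate shows that the equations are uniformly transversal to one finite-dimensional family $h\circ f$.
3. Flattening $f$ near its solenoids controls all the remaining dynamics at once.

Several of the techniques are borrowed. The shortest interval argument and the pullback argument are Sullivan's [Su]; see [Sm1, Sm2] for several critical points. Our exclusion of line fields is a variant of his deformation argument for real quadratic polynomials. Lemma 4.1 is a special case of the construction of full families by Thurston's pullback [dMvS, Section II.4]. Lemma 3.2 ends with an argument of Block and Hart [BH]. Proposition 5.3 follows the mating and continuity arguments of [DH], as does the corresponding step in [CT].

The splitting in Lemma 5.5 is modelled on Lyubich's horizontal and vertical vector fields [Ly], and is dual to Tsujii's approach to transversality [Ts]. Lemma 5.4 is the familiar estimate for the Poincaré series with exponent two. Polynomial approximation of transversal perturbations appears in [K, ALdM].

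Among later work, Clark and van Strien [CvS] show that conjugacy classes of analytic mappings are manifolds, using quasisymmetric rigidity. Levin [Le] simplifies the complex bounds for quadratic mappings of bounded type. Smania [Sm4] proves density of hyperbolicity in the family $|x|^\ell+c$ by real methods. We do not use these results.

### 1.2. Outline of the paper

Section 2 states the results that we quote. Section 3 deals with the dynamics away from the solenoids. Section 4 proves realization, real bounds and rigidity for polynomials. Section 5 constructs the approximating mappings.

### 1.3. Standing assumptions

- The mapping $f$ is as in Theorem A.
- All critical points have even order.

## 2. Preliminaries

### 2.1. Notation and terminology

Let $\mathbb C_r=\mathbb C\times\mathbb Z/r$. Its components are called *sheets*, and we usually omit the sheet from the notation for a point. A function, mapping or Beltrami coefficient is *real* if it commutes with complex conjugation. We write $\|\cdot\|_W$ for the supremum norm on $W$. For holomorphic $G$, put
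$$G^*\mu=(\mu\circ G)\,\overline{G'}/G'.$$

We use the Measurable Riemann Mapping Theorem and the compactness of normalized $K$-quasiconformal mappings. We also use the standard fact that if such mappings converge, and their Beltrami coefficients converge almost everywhere on an open set, then on that set the limit of the coefficients is the coefficient of the limit.

### 2.2. Background in dynamics

A continuous interval mapping has positive entropy if and only if one of its periods is not a power of two [BF, Mi].

By a *solenoid* we mean a Cantor set $\Lambda\subset I$ that contains a critical point and, for each $n$, splits into $2^n$ compact pieces permuted cyclically by $f$. Each splitting is required to refine the previous one. The convex hulls of the pieces, called the *intervals of level $n$*, are required to be pairwise disjoint, with lengths tending to zero as $n\to\infty$. Every orbit in $\Lambda$ is infinite.

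The structure theory of mappings with zero entropy, together with the absence of wandering intervals, gives the following.

**Theorem 2.1** ([dMvS, Section III.4 and Theorem IV.A]; see also [HT]). *The mapping $f$ has a finite, non-empty collection of pairwise disjoint solenoids such that any neighbourhood of their union contains all periodic orbits of sufficiently large period.*

For large $n$, an interval of level $n$ contains at most one critical point of $f$, and that point belongs to the solenoid. The extreme values of $f$ on the interval are then attained on the solenoid. Hence $f$ maps each interval of level $n$ *onto* the next.

### 2.3. Polynomial-like mappings

Let $\underline d=(d_j)_{j\in\mathbb Z/r}$ be positive even integers. A *polynomial of type $\underline d$* is a mapping of $\mathbb C_r$ of the form
$$P(z,j)=(z^{d_j}+a_j,\ j+1),\qquad a_j\in\mathbb R .$$
A *polynomial-like mapping of type $\underline d$* is a real holomorphic mapping $F\colon U\to V$ with the following properties. The sets $U\Subset V$ meet sheet $j$ in topological disks $U_j$ and $V_j$, and $F\colon U_j\to V_{j+1}$ is proper of degree $d_j$ with a single critical point $c_j$. We write $K(P)$ and $K(F)$ for the sets of non-escaping points.

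**Theorem 2.2** (Straightening [DH]; see [IK] for several sheets). *If $K(F)$ contains all the $c_j$, then there are a polynomial $P$ of type $\underline d$ and a real quasiconformal homeomorphism $\psi$ of $\mathbb C_r$, preserving each sheet, with $\psi(K(P))=K(F)$ and $F\circ\psi=\psi\circ P$ near $K(P)$.*

The real form is obtained by performing the usual surgery symmetrically. Since the $d_j$ are even, real rescalings make $P$ monic.

**Theorem 2.3** (Complex bounds [Sm1], [CvST, Theorem 1.1]). *Fix a solenoid and a sufficiently large $N$. Let $\Delta_j$, $j\in\mathbb Z/r$, be the intervals of level $N$ that contain a critical point, in the order in which they are visited. Let $s_j\geq1$ be the time from $\Delta_j$ to $\Delta_{j+1}$. Then there are disks $U_j\supset\Delta_j$ on which the iterates $f^{s_j}$ of the holomorphic extension of $f$ form a polynomial-like mapping $F$. Its type is given by the orders of these critical points.*

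This is usually stated for the composition $f^{2^N}\colon U_0\to V_0$ of the $r$ unicritical branches. To have compact containment on every sheet, choose symmetric disks $V_0\Supset D_1\Supset\dots\Supset D_r\Supset U_0$ and take the pullback of $D_j$ as the range on sheet $j$. We need no lower bound for the moduli.

## 3. Entropy and renormalization

Fix $N$ so large that Theorem 2.3 and the remarks after Theorem 2.1 apply to each solenoid. We also require all the intervals of level $N$, over all the solenoids, to be pairwise disjoint. They lie in $(-1,1)$, because $\pm1$ have finite orbits.

**Lemma 3.1.** *The intervals of level $N$ have arbitrarily small, pairwise disjoint, closed interval neighbourhoods whose union $T$ satisfies $f(T)\subset\operatorname{int}T$.*

*Proof.* Choose $M>\max(1,\|f'\|_I)$. An endpoint $e$ of one of the intervals has an infinite orbit. So there is a least $t(e)\ge1$ for which $f^{t(e)}(e)$ is not an endpoint. Extend the interval beyond $e$ by $\varepsilon M^{-t(e)}$.

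The added piece is mapped to within less than $\varepsilon M^{1-t(e)}$ of $f(e)$. If $t(e)>1$, this number is the length added at $f(e)$. If $t(e)=1$, then $f(e)$ is an interior point. So any small $\varepsilon>0$ will do. ∎

Fix such a $T$, small enough that its component containing $\Delta_j$ lies in the disk $U_j$ of Theorem 2.3.

**Lemma 3.2.** *If $g\colon I\to I$ is sufficiently $\mathcal C^1$-close to $f$, then the periodic orbits of $g$ that are disjoint from $T$ have finitely many periods.*

*Proof.* Choose a smooth $\rho\colon I\to I$ that is the identity outside $T$, maps each component of $T$ into itself, and is constant on each component of $f(T)$. Put $\hat f=f\circ\rho$. Then $\hat f^2$ is constant on each component of $T$, so the periodic orbits of $\hat f$ in $T$ have period $2^N$. Its other periodic orbits are orbits of $f$ outside $T$. By Theorem 2.1, all periods of $\hat f$ divide some $2^m$.

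Suppose that the lemma fails for a sequence $g_k\to f$. Then $\hat g_k=g_k\circ\rho$ has infinitely many periods. By Sharkovskii's Theorem it has a point $x_k$ of period $2^{m+2}$. We may assume that $x_k\to x$. The point $x$ is periodic for $\hat f$, so it is fixed by $\hat f^{2^m}$.

The orbit of $x_k$ under $\hat g_k^{2^m}$ therefore consists of four points tending to $x$. On their convex hull, $\hat g_k^{2^m}$ is not monotone, and its image covers the hull. So its derivative vanishes at one point of the hull and has modulus at least $1$ at another. This contradicts $\mathcal C^1$ convergence to $\hat f^{2^m}$. ∎

## 4. The space of polynomials of type $\underline d$

### 4.1. Patterns

A *pattern* is a finite set $X\subset\mathbb R\times\mathbb Z/r$ containing the origin $0_j$ of each sheet, together with a cyclic permutation $\tau$ of $X$. We require $\tau$ to send sheet $j$ to sheet $j+1$, to be decreasing on $\{x\le0\}$, and to be increasing on $\{x\ge0\}$.

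A mapping $G$ *has pattern $X$* if there is a bijection from $X$ onto a cycle of $G$ that is monotone on each sheet, conjugates $\tau$ to $G$, and takes the origins to the critical points.

**Lemma 4.1.** *Every pattern is the pattern of a polynomial of type $\underline d$, by an increasing bijection.*

*Proof.* Consider functions $\xi\colon X\to[-2,2]$ that are increasing on each sheet and vanish at the origins. For $x$ in sheet $j$, put
$$\Theta\xi(x)=\operatorname{sgn}(x)\,\big(\xi(\tau x)-\xi(\tau 0_j)\big)^{1/d_j}.$$
Then $\Theta\xi$ is a function of the same kind. A strictly increasing fixed point of $\Theta$ gives the required polynomial, with $a_j=\xi(\tau0_j)$.

An *edge* is an interval $e$ between consecutive points of $X$. Write $|e|_\xi$ for the increment of $\xi$ over $e$. Write $e\to e'$ if the edge $e'$ lies between the images of the endpoints of $e$. Let $t(e)\ge0$ be the least number of arrows leading from $e$ to an edge adjacent to an origin. Following one endpoint of $e$ shows that $t(e)\le\#X$.

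Let $\lambda\in(0,1)$ be a lower bound for the derivatives of the functions $s^{1/d_j}$ on $(0,4]$. For small $\varepsilon>0$, the conditions
$$|e|_\xi\ge\varepsilon\lambda^{t(e)}\quad\text{for all edges }e$$
define a non-empty compact convex set. We check that $\Theta$ preserves it.

If $t(e)>0$, choose $e\to e'$ with $t(e')=t(e)-1$. Then $|e|_{\Theta\xi}\ge\lambda|e'|_\xi\ge\varepsilon\lambda^{t(e)}$. If $t(e)=0$, then $|e|_{\Theta\xi}\ge(\varepsilon\lambda^{\#X})^{1/d_j}\ge\varepsilon$. Brouwer's Theorem now gives the fixed point. ∎

### 4.2. Real bounds

A *nest of depth $n\le\infty$* for a polynomial $P$ of type $\underline d$ is a family of non-degenerate compact real intervals $\Delta^m_i$, indexed by integers $0\le m\le n$ and $i\in\mathbb Z/2^mr$, such that:

- $\Delta_i^m$ lies in sheet $i \bmod r$, and $P(\Delta_i^m)=\Delta^m_{i+1}$;
- the intervals of each *level* $m$ are pairwise disjoint and cover the critical points;
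- for $m<n$, the interval $\Delta_i^m$ is the convex hull of its two *children* $\Delta_i^{m+1}$ and $\Delta^{m+1}_{i+2^mr}$.

The open interval between the children is the *gap* of $\Delta^m_i$. Two nests are *equivalent* if corresponding intervals occur in the same order, and the critical points lie in corresponding intervals.

**Lemma 4.2.** *There is $\delta>0$, depending only on $\underline d$, such that every nest of depth $n$ has the following properties.*

1. *The intervals of level $0$ lie in $[-2,2]$ and have length at least $\delta$. In particular $|a_j|\le2$.*
2. *If $\Delta$ has level $m\le n-2$, then its children and its gap have length at least $\delta|\Delta|$.*

*Proof.* (1) Let $R$ be the maximum of $|x|$ on the intervals of level $0$. These intervals contain the $a_j$, so $R^{d_j}-R\le R$ for some $j$. Thus $R\le2$. The iterate $P^r$ maps each of the intervals onto itself, so its derivative has modulus at least $1$ somewhere on the interval. This derivative vanishes at $0$, and the second derivative is bounded. The lower bound on the length follows.

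(2) Put $p=2^mr$. Shift the indices so that $\Delta_0$ is a shortest interval of level $m$. The disk $D$ of radius $|\Delta_0|$ about its midpoint contains no other interval of level $m$. For $0\le k\le 2p$, let $D_k$ be the component of $P^{-k}(D)$ that contains $\Delta_{-k}$.

The set $D_k$ is a symmetric topological disk, so its real trace is an interval. This trace contains no interval of level $m$ except $\Delta_{-k}$. Hence $D_k$ can contain the critical point only when $\Delta_{-k}$ is the critical interval of its sheet or one of its two neighbours. It follows that $P^k\colon D_k\to D$ has degree at most $d=(\prod_j d_j)^6$.

Pulling back the extremal metric gives
$$\operatorname{mod}(D_k\setminus\Delta_{-k})\ge d^{-1}\operatorname{mod}(D\setminus\Delta_0).$$
So $D_k$ contains a neighbourhood of $\Delta_{-k}$ of definite relative size. Rescale $\Delta_{-k}$ and $\Delta_0$ to unit length. By Cauchy's estimates, the first two derivatives of $P^k\colon\Delta_{-k}\to\Delta_0$ are then bounded by some $M=M(\underline d)\ge1$.

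The iterate $H=P^{2p}$ maps each child of $\Delta_0$ onto itself and has a critical point in it. As in (1), each child has length at least $M^{-1}|\Delta_0|$.

Within each child, $H$ exchanges the two grandchildren. So $H$ maps the closed gap of $\Delta_0$ over the two inner grandchildren. Then $H^2$ maps it over the two outer ones, and hence onto $\Delta_0$. Thus the gap has length at least $M^{-2}|\Delta_0|$.

Finally, $P^k$ maps the children and the gap of $\Delta_{-k}$ over those of $\Delta_0$. So they have length at least $M^{-3}|\Delta_{-k}|$. ∎

### 4.3. Rigidity and absence of invariant line fields

**Proposition 4.3.** *Suppose that $P$ has a nest of infinite depth.*

1. *Every real $P$-invariant Beltrami coefficient supported on $K(P)$ is zero.*
2. *If a polynomial $Q$ of the same type has an equivalent nest, then $Q=P$.*

*Proof.* By Lemma 4.2, the levels of the nest shrink to a Cantor set $\Lambda$. It contains the critical orbits and no periodic point. Hence $P$ has no attracting cycle, parabolic cycle or Siegel disk in $\mathbb C_r$. By Sullivan's No Wandering Domains Theorem, $K(P)$ has empty interior.

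For $Q$ as in (2), Böttcher's Theorem gives a unique conformal conjugacy $\kappa$ from $P$ to $Q$ near infinity with $\kappa(z)/z\to1$ on each sheet. It is real. The coefficients of $P$ and $Q$ are bounded, so $\kappa(z)=z+O(1/z)$ uniformly.

*Claim.* The conjugacy $\kappa$ extends to a real $K$-quasiconformal conjugacy $h$ that is conformal off $K(P)$, where $K$ depends only on $\underline d$.

*Proof of Claim.* To each interval $\Delta$ of either nest, attach the concentric disk of diameter $(1+\delta)|\Delta|$. By Lemma 4.2, the disks of the two children lie inside it, and the three boundary circles are at least $\delta^2|\Delta|/2$ apart. So, up to scaling, the regions bounded by such triples of circles belong to a compact family.

Map corresponding regions to each other by real, uniformly quasiconformal mappings. On each boundary circle, require the mapping to agree with an increasing real affine mapping. Use $\kappa$ on $\{|z|\ge R\}$, for a large $R=R(\underline d)$, and interpolate on the remaining annuli.

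If we stop at level $m$ and fill in the disks affinely, we get a $K$-quasiconformal homeomorphism. Let $h_0$ be the limit of these as $m\to\infty$. It is real and increasing on $\mathbb R$, it fixes the origins, and it conjugates $P$ to $Q$ on $\Lambda$.

Define $h_{k+1}$ inductively by $Q\circ h_{k+1}=h_k\circ P$, taking the lift that preserves the positive real axis. The lift exists because $h_k$ sends critical values to critical values. It is real and $K$-quasiconformal. It agrees with $h_0$ on $\{|z|\ge R\}$. It also agrees with $h_0$ on $\Lambda$, since a real point is determined by its sign and its image under $Q$.

The mapping $h_k$ is conformal on $P^{-k}\{|z|>R\}$. So a subsequential limit $h$ is conformal off $K(P)$. It is a conjugacy there by analytic continuation, and everywhere by continuity. ✓

(1) Suppose that $\mu\ne0$ is such a coefficient. Multiply it by a positive constant so that
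$$\frac{K-1}{K+1}<\|\mu\|_\infty<1 .$$
Let $\phi$ solve the Beltrami equation for $\mu$, with $\phi(0)=0$ and $\phi(z)/z\to1$ on each sheet. Then $\phi$ is real, and $Q=\phi\circ P\circ\phi^{-1}$ is a polynomial of type $\underline d$ with an equivalent nest.

By uniqueness, $\phi=\kappa$ near infinity. So $\phi$ agrees with the mapping $h$ of the Claim off $K(P)$, and hence everywhere. But $\phi$ is not $K$-quasiconformal, a contradiction.

(2) By (1), the conjugacy $h$ is conformal. Since $h(z)=z+O(1/z)$, it is the identity. ∎

## 5. The boundary of chaos

Fix a solenoid. Let $F$ be given by Theorem 2.3, and let $P$ and $\psi$ be given by Theorem 2.2. Consider the intervals of levels $N,N+1,\dots$ that lie in the $\Delta_j$. Under $\psi^{-1}$ they become a nest $(\Delta^m_i)$ of infinite depth for $P$.

### 5.1. Boundary of chaos for polynomials

Choose one point in each $\Delta_i^n$, taking the origin whenever possible. Permute these points as $P$ permutes the intervals. This defines a pattern $X_n^-$ with $2^nr$ points.

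To define $X_n^+$, replace each point of $X_n^-$ by a cluster of three points, and map clusters to clusters as follows.

- A non-critical cluster is mapped monotonically, with the orientation of $P$.
- In the critical cluster of a sheet $j\neq0$, the origin is the left point and the mapping is increasing.
- In the critical cluster of sheet $0$, the origin is the middle point, and it goes to the left point of the next cluster.

The last rule leaves two choices, which differ by a transposition. Take the one for which the first return to that cluster is an even permutation. This permutation moves the middle point, so it is a $3$-cycle. Thus $X_n^+$ is a pattern with $3\cdot2^nr$ points.

Suppose that $G$ has one turning point on each sheet and has pattern $X_n^\pm$. For $m\le n$, let $\Delta^m_i(G)$ be the convex hull of the points of its critical cycle that come from $\Delta_i^m$. Since $G$ is monotone between consecutive points of the cycle, $G(\Delta^m_i(G))=\Delta^m_{i+1}(G)$.

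**Lemma 5.1.** *Let $T_j$, $j\in\mathbb Z/r$, be intervals, and let $G\colon T_j\to T_{j+1}$ be continuous with one turning point in each. If $G$ has pattern $X_n^-$, then it has finitely many periods.*

*Proof.* Let $O$ be a periodic orbit other than the critical cycle. The union of each level is forward invariant, and level $n$ is the critical cycle. So there are two cases. Either $O$ lies in the gaps of the intervals of a single level $m<n$, or $O$ misses level $0$.

In the second case, $G(T_{j-1})$ lies on one side of the critical value, which is an endpoint of $\Delta^0_j(G)$. So $O$ meets only one component of $T_j\setminus\Delta_j^0(G)$.

In both cases $O$ visits, in cyclic order, at most $2^nr$ intervals that contain no turning point. The return mapping is monotone on the part of $O$ in one of them, so that part has at most two points. Hence the period is at most $2^{n+1}r$. ∎

**Theorem 5.2.** *There are polynomials $P_n^\pm$ of type $\underline d$, with pattern $X_n^\pm$, that converge to $P$.*

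*Proof.* Take $P_n^\pm$ from Lemma 4.1. The intervals $\Delta^m_i(P_n^\pm)$, $m<n$, form a nest of depth $n-1$, equivalent to the corresponding part of the nest of $P$. By Lemma 4.2, any subsequence has a further subsequence along which the polynomials converge to some $Q$ and all these intervals converge. The same lemma shows that no interval or gap degenerates. So $Q$ has a nest equivalent to that of $P$, and $Q=P$ by Proposition 4.3. ∎

### 5.2. Boundary of chaos for polynomial-like mappings

**Proposition 5.3.** *On some neighbourhood of $K(F)$ there are real holomorphic mappings $F_n^\pm$, with pattern $X_n^\pm$, that converge uniformly to $F$. They have the same critical points as $F$, with the same orders.*

*Proof.* We omit the sign. Let $\sigma$ be the Beltrami coefficient of $\psi$. Let $O$ be a neighbourhood of $K(P)$, bounded by equipotentials, on which $F\circ\psi=\psi\circ P$. Then $P^*\sigma=\sigma$ on $O$.

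Put $\sigma_n=(P_n^k)^*\sigma$ at the points whose $P_n$-orbit first lies outside $O$ at time $k\ge0$. Put $\sigma_n=0$ at the points whose orbit stays in $O$. Then $\sigma_n$ is real, $\|\sigma_n\|_\infty\le\|\sigma\|_\infty$, and $P_n^*\sigma_n=\sigma_n$ on $O$.

Let $\psi_n$ solve the Beltrami equation for $\sigma_n$ and agree with $\psi$ at $0$ and $1$ on each sheet. Then $F_n=\psi_n\circ P_n\circ\psi_n^{-1}$ is real and holomorphic on $\psi_n(O)$. It has the required pattern and critical points. It remains to show that every subsequential limit $\psi_\infty$ of the $\psi_n$ equals $\psi$.

Almost every $z\notin K(P)$ has a $P$-orbit that avoids $\partial O$. Near such a point, the exit time $k$ is constant and is the same for $P$ and for all $P_n$ with $n$ large. Also $P^k$ is univalent there. Hence $\sigma_n\to(P^k)^*\sigma=\sigma$ in measure near $z$. So $\psi_\infty$ has coefficient $\sigma$ off $K(P)$.

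Both $\psi$ and $\psi_\infty$ conjugate $P|_O$ to a holomorphic mapping. So their coefficients are invariant on $K(P)$, and vanish there by Proposition 4.3. Therefore $\psi_\infty=\psi$. ∎

### 5.3. Boundary of chaos for analytic mappings

Fix a sign, and apply Proposition 5.3 to every solenoid. From now on, $F$ and $F_n$ denote the resulting mappings on the disjoint union of all the sheets. Sheet $j$ is a copy of the plane of $f$, with critical point $c_j$, and $j+1$ denotes the next sheet in its cycle.

Let $T^*$ be the union of the components of $T$ that contain the $c_j$, each placed on its own sheet. Then $F(T^*)\subset\operatorname{int}T^*$ in the real line, so $T^*\subset K(F)$.

Replace $U$ and $V$ by deep preimages. We may then assume that $\overline V$ lies in the original domain of $F$, and that $F_n\to F$ uniformly on $V$. Put $U'=F^{-1}(U)$, so that
$$T^*\subset U'\Subset U\Subset V .$$

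Surround the components of $T$ by pairwise disjoint closed symmetric rectangles that avoid $\pm1$. Call the rectangle about $c_j$ *critical*, and choose it inside $U'_j$. Let $W$ be a symmetric neighbourhood of $T^*$ so small that each $f^k(\overline{W_j})$, $0\le k\le s_j$, lies in the interior of a rectangle. This rectangle is non-critical for $0<k<s_j$.

A function $w$ on $W$ or $V$ is *admissible* if it is real, bounded and holomorphic, and
$$w(z)=w(c_j)+O\big((z-c_j)^{d_j}\big)\quad\text{at each }c_j .$$
If $\eta>0$ is small, then every admissible $G$ with $\|G-F\|_V<\eta$ has the following properties.

- $G(T^*)\subset T^*$.
- The set $U_G=G^{-1}(V)$ lies in a fixed compact subset of $V$ and contains a fixed neighbourhood of $\overline{U'}$. In particular, $G\colon U_G\to V$ is proper.
- $1/2\le|G'/F'|\le2$ on $U_G$.

Let $\mathcal G$ be the set of those $G$ for which every $c_j$ is periodic. For $G\in\mathcal G$, let $m_j\ge1$ be the first time at which the orbit of $c_j$ hits a critical point. Define
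$$L_G(w)=\Big(\frac{d}{dt}\Big|_{t=0}(G+tw)^{m_j}(c_j)\Big)_j=\Big(\sum_{k=1}^{m_j}(G^{m_j-k})'(G^kc_j)\,w(G^{k-1}c_j)\Big)_j .$$

The points $G^{k-1}c_j$ in these sums are distinct, and an admissible $w$ can take arbitrary real values at them. The last coefficient of each sum is $1$. So $L_G$ is surjective. The sums telescope to give
$$L_G(\gamma\circ G-G'\gamma)=0\quad\text{whenever }\gamma(c_j)=0\text{ for all }j.\tag{5.1}$$

All constants below are independent of $G\in\mathcal G$. In particular, they do not depend on the periods of the critical points.

**Lemma 5.4.** *For each compact $S\subset V\setminus T^*$ there is $C$ such that $\sum_{k\ge0}\operatorname{area}G^{-k}(S)\le C$ for all $G\in\mathcal G$.*

*Proof.* We may assume that $S$ is a small closed disk. Choose a closed disk $B$ in the same component of $V$ that is disjoint from every $U_G$. Choose a simply connected domain $D\subset V\setminus T^*$ containing $S\cup B$.

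The critical values of $G^k$ lie in $T^*$, so all branches of $G^{-k}$ are univalent on $D$. By Koebe's Distortion Theorem,
$$\operatorname{area}G^{-k}(S)\le C\operatorname{area}G^{-k}(B).$$
The sets $G^{-k}(B)$ are pairwise disjoint subsets of $V$, and the lemma follows. ∎

The next lemma is the main step. It replaces a perturbation given only on the thin set $W$ by one that comes from the larger set $U'$ and has the same effect on the critical relations.

**Lemma 5.5.** *There is $C_0$ with the following property. For every $G\in\mathcal G$ and every admissible $w$ on $W$, there is a real holomorphic function $\varphi$ on $U'$ such that*
$$\|\varphi\|_{U'}\le C_0\|w\|_W\qquad\text{and}\qquad L_G(w)=L_G(\varphi\circ G).$$

*Proof.* Assume that $\|w\|_W=1$. Fix a smooth symmetric cutoff $\chi$, with compact support in $W$, that equals $1$ near $T^*$. The function $\nu=\bar\partial(\chi w)/G'$ is uniformly bounded, and it is supported on a fixed compact set $S\subset W\setminus T^*$. Put
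$$\mu=\sum_{k\ge0}(G^k)^*\nu ,$$
where each term is extended by zero. By Lemma 5.4, $\|\mu\|_{L^1}\le C$. Moreover $\mu-G^*\mu=\nu$ on $U_G$.

Let $\alpha$ be the Cauchy transform of $\mu$ on each sheet. Then $\alpha$ is real, $\bar\partial\alpha=\mu$, and $\|\alpha\|_{L^1(V)}\le C$. The critical cycles are attracting and disjoint from $S$. So $\mu$ vanishes near them, and $\alpha$ is holomorphic there.

On $U_G$, define
$$v=\chi w+\alpha\circ G-G'\alpha .$$
Then $\bar\partial v=G'(\nu+G^*\mu-\mu)=0$, so $v$ is holomorphic by Weyl's Lemma. On a fixed neighbourhood of $\partial U'$, the derivative $G'$ is bounded away from $0$ and $\infty$, so $v$ is uniformly bounded in $L^1$ there. The mean value property and the maximum principle give $\|v\|_{U'}\le C$.

On sheet $j$, put $\beta=(v-v(c_j))/G'$. Both $w$ and $\alpha\circ G$ are constant at $c_j$ up to terms of order $d_j$, while $G'$ vanishes there to order $d_j-1$. So $\beta$ is holomorphic, and $\beta(c_j)=-\alpha(c_j)$. By the maximum principle, $\|\beta\|_{U'}\le C$.

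Let $\gamma=\alpha+\beta$, and define $\varphi=\beta+v(c_j)$ on sheet $j+1$. Then $\gamma$ vanishes at the critical points. Near the points of the critical cycles in sheet $j$,
$$w=v(c_j)+G'\gamma-\alpha\circ G=\varphi\circ G-(\gamma\circ G-G'\gamma).$$
Now apply (5.1). ∎

For a small real polynomial $u$, put $g_u=(\mathrm{id}+u)\circ f$, and define $F_u=g_u^{s_j}$ on $V_j$. Then $F_0=F$ and each $F_u$ is admissible. On any finite-dimensional space of polynomials, $F_u$ depends smoothly on $u$ near $0$. Write $A_u$ for the derivative of $u\mapsto F_u$. On sheet $j$,
$$A_0\dot u=\dot u\circ F+\sum_{0<k<s_j}\big((f^{s_j-k})'\,\dot u\big)\circ f^k.\tag{5.2}$$

**Proposition 5.6.** *There are a finite-dimensional normed space $E$ of real polynomials vanishing at $\pm1$, and a constant $C_1>0$, with the following property. Suppose that $\eta$ and $u\in E$ are sufficiently small. Then for every $G\in\mathcal G$ and every admissible $w$ on $W$, there is $\dot u\in E$ such that*
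$$|\dot u|\le C_1\|w\|_W\qquad\text{and}\qquad L_G(A_u\dot u)=L_G(w).$$

*Proof.* Let $\mathcal F$ be the family of real holomorphic functions on $U'$ bounded by $C_0$, and let $\varphi\in\mathcal F$. Consider the function equal to $\varphi/(1-z^2)$ on the critical rectangles and to $0$ on the others. Approximate it by a real polynomial, using Runge's Theorem, and multiply by $1-z^2$. By (5.2), this gives a real polynomial $p$, vanishing at $\pm1$, with
$$\|A_0p-\varphi\circ F\|_W<1/4 .$$

By Montel's Theorem, finitely many such $p$ serve for all $\varphi\in\mathcal F$. Let $E$ be their span. The family $\mathcal F$ is equicontinuous on the critical rectangles. So, for small $\eta$ and $u$, the same polynomials satisfy
$$\|A_up-\varphi\circ G\|_W<1/2 .$$

Now apply Lemma 5.5 to $w$ and rescale. We obtain $p_1\in E$ and an admissible $w_1$ such that
$$L_G(w)=L_G(A_up_1)+L_G(w_1),\qquad|p_1|\le C\|w\|_W,\qquad\|w_1\|_W\le\tfrac12\|w\|_W .$$
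Repeat this with $w_1$ in place of $w$, and so on. Since $L_G$ is continuous, $\dot u=\sum_kp_k$ has the required properties. ∎

*Proof of Theorem B.* Let $n$ be large, and put $\varepsilon_n=\|F_n-F\|_V>0$. For $u\in E$ and real $s$, define
$$G_{u,s}=F_u+s(F_n-F).$$
We will move from $G_{0,1}=F_n$ to $s=0$ without changing the patterns.

Let $m_j$ be the hitting times for $F_n$, and let $c_j^*$ be the critical point $F_n^{m_j}(c_j)$. Put
$$\Phi(u,s)=\big(G_{u,s}^{m_j}(c_j)-c_j^*\big)_j .$$
Where $\Phi=0$, all critical points lie on superattracting cycles. Such a cycle persists under perturbation with the same period, and a periodic point in its basin must lie on it. So the patterns of $G_{u,s}$ are locally constant on $\{\Phi=0\}$. It follows that
$$Z=\big\{(u,s)\in E\times[0,1]:\ |u|\le2C_1\varepsilon_n(1-s),\ \ G_{u,s}\text{ has the same patterns as }F_n\big\}$$
is compact. It contains $(0,1)$. Since $\varepsilon_n\to0$, Proposition 5.6 applies at every point of $Z$ when $n$ is large.

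Choose $(u,s)\in Z$ with $s$ minimal, and put $G=G_{u,s}$. At this point,
$$D\Phi(\dot u,\dot s)=L_G\big(A_u\dot u+\dot s\,(F_n-F)\big).$$
By Proposition 5.6 and the surjectivity of $L_G$, this derivative is surjective. By the same proposition, its kernel contains a vector $(\dot u,-1)$ with $|\dot u|\le C_1\varepsilon_n$.

The Implicit Function Theorem gives a curve in $\{\Phi=0\}$ that leaves $(u,s)$ with this velocity. If $s>0$, the curve stays in $Z$ for a short time while $s$ decreases, contradicting minimality. Hence $s=0$.

We have found $u_n\in E$, with $|u_n|\le2C_1\varepsilon_n$, such that $F_{u_n}$ has the same patterns as $F_n$. Put $h_n=\mathrm{id}+u_n$ and $g=h_n\circ f$.

For the sign $+$, the iterate $g^{2^N}$ has an orbit of period $3\cdot2^n$. So $g$ has positive entropy.

For the sign $-$, note that $g(T)\subset T$ for large $n$. So each periodic orbit of $g$ either lies in $T$ or avoids it. The orbits in $T$ have finitely many periods by Lemma 5.1, applied to $F_{u_n}$ on $T^*$. The others have finitely many periods by Lemma 3.2. ∎
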